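\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Std}{\mathcal T^{s}}
\newcommand{\D}{\mathcal D^f_{r,t}}

\title[Highest weight vectors of mixed tensor products]{A short classification of the highest weight vectors\\ of mixed tensor products for $\mathfrak{gl}_{m|n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Rui and Su's classification of the highest weight vectors in $M_{pq}^{rt}$, the tensor product of a typical Kac-module of $\mathfrak{gl}_{m|n}$ with a mixed tensor space. One identity between Jucys--Murphy elements reduces the problem to the classical one for $\mathfrak{gl}_m\oplus\mathfrak{gl}_n$. We also show that for some weights the vectors written down by Rui and Su are not highest weight vectors. Our basis is valid for all weights, and it agrees with theirs up to non-zero scalars whenever their statement is true. As an application, the spaces of highest weight vectors are identified with cell modules of the level two walled Brauer algebra.
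\end{abstract}
\maketitle

\section{Introduction}

Extending work of Brundan and Stroppel \cite{BS}, Rui and Su \cite{RS1,RS2} studied the $\mathfrak{gl}_{m|n}$-module $M_{pq}^{rt}=V^{\otimes r}\otimes K_{\lambda_{pq}}\otimes (V^*)^{\otimes t}$, where $V$ is the natural module and $K_{\lambda_{pq}}$ is a typical Kac-module of dimension $2^{mn}$. The main theorem of \cite{RS2}, Theorem~6.6 there,\footnote{All references to \cite{RS2} are to the arXiv version.} determines the highest weights of this module for $r+t\le\min\{m,n\}$, and gives an explicit basis of the highest weight vectors of each weight. Their vectors come from new cellular bases of level two Hecke algebras. The case $t=0$ is treated first, and linear independence in the mixed case is approached through the coefficients of selected tensors. Cellular bases are also the starting point for the analogous results in parabolic category $\mathcal O$, due to Rui and Song \cite{RSo} and to Gao and Rui \cite{GR}.

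Our purpose is to give a more direct proof. We lift each $\mathfrak{gl}_m\oplus\mathfrak{gl}_n$-highest weight vector of $V^{\otimes r}\otimes (V^*)^{\otimes t}$ to $M_{pq}^{rt}$ by a closed formula. That highest weight vectors of the two kinds correspond is not new: it is quoted from \cite{SHK} in \cite{RS2} in order to count dimensions. The real problem is that the classical vectors are built from the even and odd halves $c_0,c_1$ of the invariant tensor $c\in V\otimes V^*$, whereas the required basis is built from $c$ and the Casimir operators $x_k$. Our new step is the identity \eqref{key}, which converts one into the other. It shows that the required vectors span, and they are then independent because there is the right number of them.

The proof uses three classical facts, all of which are also needed in \cite{RS2}: typical Kac-modules are simple; the highest weight vectors of mixed tensor space for $\mathfrak{gl}_N$ are known; and so are the eigenvalues of Jucys--Murphy elements. It needs no Hecke or walled Brauer algebras, no cellular bases, no separate treatment of $t=0$, and no comparison of coefficients.

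One correction to the statement is unavoidable. As printed, \cite[Theorem~6.6(2)]{RS2} fails already for $r=t=1$, where one of the proposed vectors is not killed by $E_{m,m+1}$ (Example~\ref{counter}). The proposed basis has the form $\{\pm y_\lambda d(\ft)dx^\kappa\}$. Theorem~\ref{main} has the same hypotheses, the same index set and the same operators $d(\ft)dx^\kappa$, but the initial vector $y_\lambda$ is replaced by a vector $z_\lambda$. If $y_\lambda$ is a highest weight vector at all, then it is a non-zero multiple of $z_\lambda$. So we obtain the printed statement in every case in which it is true, and a repaired one in the other cases.

The paper is arranged in the following way. Section~2 constructs the lifting, section~3 recalls the classical highest weight vectors, and section~4 proves the theorem. Section~5 is not needed for the proof. There we compare $z_\lambda$ with $y_\lambda$, and check that the identification with cell modules in \cite{RS2} survives the correction.

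\section{Lifting tensors to $M_{pq}^{rt}$}

In this section, we describe the vectors killed by all odd raising operators. Let $I_0=\{1,\dots,m\}$ and $I_1=\{m+1,\dots,m+n\}$, and put $[i]=\epsilon$ for $i\in I_\epsilon$. Let $\g=\mathfrak{gl}_{m|n}=\g_{-1}\oplus\g_0\oplus\g_1$ over $\C$, where $\g_0=\mathfrak{gl}_m\oplus\mathfrak{gl}_n$ and $\g_1$ is spanned by the $E_{ij}$ with $i\in I_0$, $j\in I_1$. The natural module $V=V_0\oplus V_1$ and its dual $W=W_0\oplus W_1$ have bases $v_i$ and $\bar v_i$, of parity $[i]$, with
\[
E_{ij}v_h=\delta_{jh}v_i,\qquad E_{ij}\bar v_h=-(-1)^{[i]([i]+[j])}\delta_{ih}\bar v_j .
\]

Throughout, $r,t\ge0$, $r+t\le\min\{m,n\}$, and $\lambda_{pq}=(p,\dots,p\,|-q,\dots,-q)$ is typical. The last condition says that
\begin{equation}\label{typ}
\delta:=p-q\notin\{1-m,\,2-m,\,\dots,\,n-1\}.
\end{equation}
The Kac-module $K=K_{\lambda_{pq}}$ is induced from the one-dimensional $(\g_0\oplus\g_1)$-module $\C v$ of weight $\lambda_{pq}$, with $v$ even. Thus $K=\bigoplus_{h=0}^{mn}K_h$ with $K_h=\Lambda^h(\g_{-1})v$. Since $\lambda_{pq}$ is typical, $K$ is simple \cite[Proposition~2.9]{Kac}.

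Tensor factors will be reordered freely by the super flip. So we may write
\[
T=T^{rt}=V^{\otimes r}\otimes W^{\otimes t},\qquad M=M^{rt}_{pq}=K\otimes T .
\]
The factor $K$ has position $0$, the copies of $V$ have positions $r,\dots,1$, and those of $W$ have positions $\bar1,\dots,\bar t$. Let $E^{(k)}$ be the action of $E\in\g$ in position $k$, with the usual sign rule. The group $G=\fS_r\times\bar\fS_t$ acts on the right by signed place permutations. The Casimir operators
\[
\Omega_{kl}=\Omega_{lk}=\sum_{i,j}(-1)^{[j]}E_{ij}^{(k)}E_{ji}^{(l)}\qquad(k\ne l)
\]
commute with $\g$, and we write them on the right too. On two copies of $V$, or two copies of $W$, the operator $\Omega_{kl}$ is the transposition $(k,l)$. As in \cite{RS2}, define
\[
x'_k=-\Omega_{k0},\qquad L_k=\sum_{1\le l<k}(l,k),\qquad x_k=x'_k-L_k\qquad(1\le k\le r),
\]
and define $x'_{\bar k}$, $L_{\bar k}$, $x_{\bar k}$ in the same way from the barred positions. For $g\in G$ and distinct $k,l\in\{1,\dots,r\}$,
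\begin{equation}\label{rel}
x'_kg=gx'_{kg},\qquad x'_kx'_l-x'_lx'_k=(x'_k-x'_l)(k,l).
\end{equation}
The second relation says that $\Omega_{k0}$ commutes with $\Omega_{l0}+\Omega_{lk}$, which holds because $\Omega_{k0}$ is a $\g$-endomorphism of the factors $k$ and $0$. Recall that the eigenvalues of the Jucys--Murphy element $L_k$ on $\C\fS_r$ are integers of absolute value less than $k$ \cite[Chapter~2]{Kl}.

Let $\tau:M\to T$ be the coefficient of $v$, so that $y\equiv v\otimes\tau(y)$ modulo $\bigoplus_{h>0}K_h\otimes T$. Let $X=\prod_{i\in I_0,\,j\in I_1}E_{ij}\in U(\g)$, in any fixed order, and let $M^{\g_1}=\{y\in M\mid \g_1y=0\}$.

\begin{lemma}\label{lift}
There is $v^-\in K_{mn}$ with $Xv^-=v$. The map $\tau:M^{\g_1}\to T$ is bijective, with inverse
\[
\sigma(u)=X(v^-\otimes u).
\]
The map $\sigma$ commutes with $G$, and it sends the $\g_0$-highest weight vectors of weight $\xi$ onto the $\g$-highest weight vectors of weight $\lambda_{pq}+\xi$.
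\end{lemma}

\begin{proof}
For $h>0$, no non-zero vector of $K_h$ is killed by $\g_1$, since it would generate a submodule inside $\bigoplus_{h'\ge h}K_{h'}$. Hence some product of $mn$ root vectors of $\g_1$ maps $K_{mn}$ onto $K_0$. These root vectors anticommute and have square zero, so the product is $\pm X$. This gives $v^-$.

As $\g_1X=0$, we have $\sigma(u)\in M^{\g_1}$. To reach $K_0$, every factor of $X$ must act on $v^-$, so $\tau\sigma(u)=u$. If $0\ne y\in M^{\g_1}$, then its non-zero component in $K_h\otimes T$ with least $h$ is killed by $E^{(0)}$ for all $E\in\g_1$. So $h=0$, and $\tau$ is injective on $M^{\g_1}$. Finally, $M^{\g_1}$ is stable under $G$ and $\g_0$, the map $\tau$ commutes with $G$, and $\tau E=(E+\lambda_{pq}(E))\tau$ for $E\in\g_0$.
\end{proof}

Let $D=p\sum_{i\in I_0}E_{ii}+q\sum_{j\in I_1}E_{jj}$. The map $\tau E^{(0)}$ is zero for $E\in\g_{-1}$, and it is $\lambda_{pq}(E)\tau$ for $E\in\g_0$. Therefore, for any $y\in M$ and any position $k\neq0$, barred or not,
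\begin{equation}\label{top}
\tau(yx'_k)=-D^{(k)}\tau(y)-\sum_{i\in I_0,\,j\in I_1}E^{(k)}_{ji}\,\tau(E_{ij}^{(0)}y).
\end{equation}
If $y=\sigma(u)$, then $E_{ij}y=0$ gives $\tau(E_{ij}^{(0)}y)=-E_{ij}u$. Thus
\begin{equation}\label{act}
\sigma(u)x'_k=\sigma\Big(-D^{(k)}u+\sum_{i\in I_0,\,j\in I_1}E^{(k)}_{ji}E_{ij}u\Big).
\end{equation}
This formula is similar to Brundan and Kleshchev's action of degenerate cyclotomic Hecke algebras on tensor space \cite{BK}.

\section{Highest weight vectors in $V^{\otimes r}\otimes W^{\otimes t}$}

This section records the $\g_0$-highest weight vectors of $T$. We write $w_1\wedge\dots\wedge w_h$ for $\sum_{g\in\fS_h}\operatorname{sgn}(g)\,w_{1g}\otimes\dots\otimes w_{hg}$. The following result is classical; see \cite[\S2]{BCHLLS}, and \cite{Ko} for the multiplicities. Our tableaux are the transposes of the usual ones.

\begin{theorem}\label{classical}
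Let $U$ be the natural $\mathfrak{gl}_N$-module, with basis $u_i$ and dual basis $\bar u_i$, and let $r'+t'\le N$. In $U^{\otimes r'}\otimes (U^*)^{\otimes t'}$, choose some disjoint pairs, each consisting of a $U$-position and a $U^*$-position. Arrange the remaining $U$-positions in one standard tableau and the remaining $U^*$-positions in another. Place $\sum_iu_i\otimes\bar u_i$ on each pair, $u_1\wedge\dots\wedge u_h$ on each row of length $h$ of the first tableau, and $\bar u_N\wedge\dots\wedge\bar u_{N+1-h}$ on each row of length $h$ of the second. The tensors obtained from all such choices form a basis of the space of vectors killed by all $E_{ij}$ with $i<j$.
\end{theorem}

Let $\Lambda_{2,r,t}$ be the set of triples $\lambda=(f,\mu,\nu)$, where $0\le f\le\min\{r,t\}$, and $\mu=(\mu^{(1)},\mu^{(2)})$ and $\nu=(\nu^{(1)},\nu^{(2)})$ are bipartitions of $r-f$ and $t-f$. Put
\[
\tilde\lambda=\big(\mu^{(1)}_1-\nu^{(1)}_m,\dots,\mu^{(1)}_m-\nu^{(1)}_1\ \big|\ \mu^{(2)}_1-\nu^{(2)}_n,\dots,\mu^{(2)}_n-\nu^{(2)}_1\big),\qquad \bar\lambda=\lambda_{pq}+\tilde\lambda .
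\]
Since $r+t\le\min\{m,n\}$, no cancellation occurs in $\tilde\lambda$, so $\tilde\lambda$ determines $\lambda$. With a prime denoting the conjugate partition, let
\[
\alpha=\big((\mu^{(2)})',(\mu^{(1)})'\big),\qquad \beta=\big((\nu^{(1)})',(\nu^{(2)})'\big).
\]
These are called $\mu'$ and $(\nu^o)'$ in \cite{RS2}. Let $\Std(\lambda)$ be the set of pairs consisting of a standard $\alpha$-tableau on $1,\dots,r-f$ and a standard $\beta$-tableau on $\bar1,\dots,\overline{t-f}$. Let $\ft^\lambda$ be the pair filled in order along the rows, first component first. For $\ft\in\Std(\lambda)$, define $d(\ft)\in\fS_{r-f}\times\bar\fS_{t-f}$ by $\ft^\lambda d(\ft)=\ft$.

\begin{definition}\label{ut}
For $\ft\in\Std(\lambda)$, let $u_\ft\in T^{r-f,t-f}$ be obtained by placing
\[
v_{m+1}\wedge\dots\wedge v_{m+h},\quad v_1\wedge\dots\wedge v_h,\quad \bar v_m\wedge\dots\wedge\bar v_{m+1-h},\quad \bar v_{m+n}\wedge\dots\wedge\bar v_{m+n+1-h}
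\]
on each row of length $h$ in the components of $\ft$ of shape $\alpha^{(1)},\alpha^{(2)},\beta^{(1)},\beta^{(2)}$, respectively. Thus $u_\ft=\pm u_{\ft^\lambda}d(\ft)$.
\end{definition}

Let $c_\epsilon=\sum_{i\in I_\epsilon}v_i\otimes\bar v_i$ and $c=c_0+c_1$. These tensors are even, and $\g c=0$. For $u\in T^{r-1,t-1}$, we form $c_\epsilon\otimes u\in T^{rt}$ by placing $c_\epsilon$ on the positions $(r,\bar t)$, and similarly for $M$. Then $\sigma(c\otimes u)=c\otimes\sigma(u)$.

The stabilizer in $G$ of the set of pairs $\{(r-h,\overline{t-h})\mid 0\le h<f\}$ is $G_f=\fS_{r-f}\times\bar\fS_{t-f}\times\fS_f$, where $\fS_f$ permutes the pairs. Let $\D$ be any set of representatives of the cosets $G_f\,g$; a particular one is used in \cite{RS2}. Call a tensor \emph{pure} if each of its positions has a definite parity, that is, if it lies in one of the $2^{r+t}$ summands of $T$ given by $V=V_0\oplus V_1$ and $W=W_0\oplus W_1$.

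\begin{lemma}\label{even}
The $\g_0$-highest weights of $T$ are the $\tilde\lambda$ with $\lambda\in\Lambda_{2,r,t}$. For $\lambda=(f,\mu,\nu)$, the $u_\ft$ form a basis of the space $H$ of $\g_0$-highest weight vectors of weight $\tilde\lambda$ in $T^{r-f,t-f}$. The corresponding space in $T^{rt}$ is
\[
\bigoplus_{d\in\D}\ \bigoplus_{\epsilon\in\{0,1\}^f}(c_{\epsilon_1}\otimes\dots\otimes c_{\epsilon_f}\otimes H)\,d .
\]
\end{lemma}

\begin{proof}
Each of the $2^{r+t}$ summands is the outer tensor product of a mixed tensor space for $\mathfrak{gl}_m$ and one for $\mathfrak{gl}_n$. Apply Theorem~\ref{classical} to both factors.
\end{proof}

\section{Highest weight vectors in $M_{pq}^{rt}$}

We now prove the classification. The following lemma trades $c_0$ and $c_1$ for $c$ and $x'_r$.

\begin{lemma}\label{trade}
Suppose $r,t>0$, and let $u\in T^{r-1,t-1}$ be pure. Let $A=\sum_k(k,r)$, where $k$ runs over the odd $V$-positions of $u$. Let $\bar A=\sum_l(\bar l,\bar t)$, where $\bar l$ runs over the even $W$-positions of $u$. Then
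\begin{equation}\label{key}
\sigma(c\otimes u)\,(x'_r+p-A)=\sigma(c_1\otimes u)\,(\delta-A-\bar A).
\end{equation}
Consequently, $\sigma(c_0\otimes u)$ and $\sigma(c_1\otimes u)$ lie in $\sigma(c\otimes u)\C G+\sigma(c\otimes u)x'_r\C G$.
\end{lemma}

\begin{proof}
We have $(p-D^{(r)})c=\delta c_1$, $E_{ij}c=0$ and $E^{(r)}_{ji}c=v_j\otimes\bar v_i$. So by \eqref{act}, $\sigma(c\otimes u)(x'_r+p)$ is the image under $\sigma$ of
\begin{equation}\label{sum}
\delta\,c_1\otimes u+\sum_{i\in I_0,\,j\in I_1}v_j\otimes\bar v_i\otimes E_{ij}u .
\end{equation}
Let $E_{ij}$ act on one position of $u$ at a time. To compute that term, we may first move the position next to $(r,\bar t)$. Factors in $V_0$ or $W_1$ contribute nothing. A factor $v_j\in V_1$ in position $k$, and a factor $\bar v_i\in W_0$ in position $\bar l$, contribute respectively
\[
\sum_{i\in I_0}v_j\otimes\bar v_i\otimes v_i=(c_0\otimes v_j)(k,r),\qquad
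-\sum_{j\in I_1}v_j\otimes\bar v_i\otimes\bar v_j=-(c_1\otimes\bar v_i)(\bar l,\bar t).
\]
Neither transposition moves an odd vector past another, so there are no further signs. Hence \eqref{sum} equals $(c_1\otimes u)(\delta-\bar A)+(c_0\otimes u)A$. Substituting $c_0=c-c_1$ gives \eqref{key}.

The elements $A\in\C\fS_r$ and $\bar A\in\C\bar\fS_t$ commute, and each is conjugate to a Jucys--Murphy element. So the eigenvalues of $A+\bar A$ are integers of absolute value at most $r+t-2$. By \eqref{typ}, $\delta-A-\bar A$ is invertible in $\C G$. This proves the last assertion for $c_1$, and hence for $c_0=c-c_1$.
\end{proof}

\begin{definition}
For $\lambda=(f,\mu,\nu)\in\Lambda_{2,r,t}$, let
\[
u_\lambda=c^{\otimes f}\otimes u_{\ft^\lambda},\qquad z_\lambda=\sigma(u_\lambda)=X(v^-\otimes u_\lambda).
\]
Let $P=\{r-f+1,\dots,r\}$. For $d\in\D$, let $\mathbf N_d$ be the set of $\kappa\in\{0,1\}^r$ supported on $Pd$, and write $x^\kappa=x_1^{\kappa_1}\cdots x_r^{\kappa_r}$.
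\end{definition}

\begin{theorem}\label{main}
Suppose that $\lambda_{pq}$ is typical and $r+t\le\min\{m,n\}$.
\begin{enumerate}
\item The map $\lambda\mapsto\bar\lambda$ is a bijection from $\Lambda_{2,r,t}$ to the set of weights of $\g$-highest weight vectors of $M_{pq}^{rt}$.
\item For $\lambda=(f,\mu,\nu)$, the space $V_{\bar\lambda}$ of $\g$-highest weight vectors of weight $\bar\lambda$ has a basis consisting of the vectors
\[
z_\lambda\, d(\ft)\,d\,x^\kappa,\qquad \ft\in\Std(\lambda),\quad d\in\D,\quad \kappa\in\mathbf N_d .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lift} and~\ref{even} give (1). They also show that the listed vectors lie in $V_{\bar\lambda}$, and that their number $2^f|\D|\,|\Std(\lambda)|$ is $\dim V_{\bar\lambda}$. It remains to prove that they span.

Let $Z=c^{\otimes f}\otimes\sigma(H)$. This is the span of the $z_\lambda d(\ft)$, and it is stable under $G_f$. Let $F_h\subseteq V_{\bar\lambda}$ be the span of the vectors
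\begin{equation}\label{gen}
z\,g\,x'_{k_1}\cdots x'_{k_s},\qquad z\in Z,\quad g\in G,\quad s\le h,\quad k_1,\dots,k_s\in Pg\ \text{ distinct},
\end{equation}
with $F_{-1}=0$. By \eqref{rel}, each $F_h$ is stable under $G$.

We claim that $F_f=V_{\bar\lambda}$, and use induction on $f$ with $\mu,\nu$ fixed. For $f=0$, both sides are $\sigma(H)$. For $f>0$, Lemmas~\ref{lift} and~\ref{even} show that $V_{\bar\lambda}$ is generated over $\C G$ by the vectors $\sigma(c_\epsilon\otimes u)$, where $u\in T^{r-1,t-1}$ is a pure $\g_0$-highest weight vector of weight $\tilde\lambda$. By induction, $\sigma(c\otimes u)=c\otimes\sigma(u)$ is a combination of vectors \eqref{gen} in which $g$ fixes $r$ and no $k_i$ equals $r$. So $\sigma(c\otimes u)$ and $\sigma(c\otimes u)x'_r$ lie in $F_f$, and Lemma~\ref{trade} proves the claim.

Now consider a vector \eqref{gen} with $s=h$. Since $G_f$ preserves $Z$ and $P$, we may assume $g=d\in\D$. Modulo $F_{h-1}$ we may assume $k_1<\dots<k_h$, because the transposition produced by a commutator in \eqref{rel} commutes with the other factors and can be moved to the right end. Modulo $F_{h-1}$ we may then replace each $x'_k$ by $x_k=x'_k-L_k$, because $L_k$ commutes with $x'_l$ for $l>k$ and can be moved to the right of these factors. The result has the form $z\,d\,x^\kappa$. By induction on $h$, every $F_h$ lies in the span of the listed vectors.
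\end{proof}

\section{The vectors of Rui and Su, and cell modules}

In this section, we relate Theorem~\ref{main} to the formulas of \cite{RS2}. Fix $\lambda=(f,\mu,\nu)$, and put
\[
a=|\mu^{(2)}|,\qquad b=|\nu^{(1)}|,\qquad \pi_a=\prod_{k=1}^a(x_k+p),\qquad \bar\pi_b=\prod_{k=1}^b(x_{\bar k}-q).
\]
The tensor $u_{\ft^\lambda}$ has its $V_1$-factors in positions $1,\dots,a$ and its $W_0$-factors in positions $\bar1,\dots,\bar b$. By \eqref{rel}, the $-x_k$ and $\fS_r$ satisfy the relations of the degenerate affine Hecke algebra, and the same holds on the barred side. Being symmetric polynomials, $\pi_a$ and $\bar\pi_b$ therefore commute with $Y=\fS_a\times\fS_{r-f-a}\times\bar\fS_b\times\bar\fS_{t-f-b}$ \cite[Chapter~3]{Kl}.

The vectors of \cite[Definition~6.5]{RS2} are $v_\lambda\mathfrak e^fw_{\mu,\nu}\,\mathfrak y_\alpha\bar{\mathfrak y}_\beta\,d(\ft)dx^\kappa$. Here $v_\lambda\mathfrak e^fw_{\mu,\nu}$ is, up to sign, $v\otimes u_\lambda$ with every $\wedge$ in Definition~\ref{ut} replaced by $\otimes$. The element $\mathfrak y_\alpha\bar{\mathfrak y}_\beta$ is $\pi_a\bar\pi_b$ times the element of $\C Y$ which symmetrizes the rows of $\ft^\lambda$ carrying odd vectors and antisymmetrizes those carrying even vectors. Both operations restore the wedges. So these vectors are
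\[
\pm\,y_\lambda\,d(\ft)\,d\,x^\kappa,\qquad\text{where}\quad y_\lambda=(v\otimes u_\lambda)\,\pi_a\bar\pi_b .
\]
The next proof follows the computation made for $t=0$ in \cite[Theorem~5.7]{RS2}.

\begin{proposition}\label{compare}
There is a scalar $\gamma\ne0$ with $\tau(y_\lambda)=\gamma u_\lambda$. If $\g_1y_\lambda=0$, then $y_\lambda=\gamma z_\lambda$, and the vectors $y_\lambda d(\ft)dx^\kappa$ form a basis of $V_{\bar\lambda}$. This is the case when $a=0$ or $b=0$.
\end{proposition}

\begin{proof}
The sum in \eqref{top} vanishes if position $k$ of $y$ lies in $V_1$ or $W_0$. Apply the factors of $\pi_a$, and then those of $\bar\pi_b$, in increasing order. Each position is still untouched when its own factor is applied. Hence
\[
\tau(y_\lambda)=u_\lambda\prod_{k=1}^a(\delta-L_k)\prod_{k=1}^b(\delta-L_{\bar k}).
\]
The product is symmetric in each family of Jucys--Murphy elements, so it is central in $\C[\fS_a\times\bar\fS_b]$. It is invertible by \eqref{typ}. As $u_\lambda$ generates a Specht module for this group, the product acts on $u_\lambda$ as a scalar $\gamma\neq0$. The second assertion now follows from Lemma~\ref{lift} and Theorem~\ref{main}.

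Suppose $b=0$ and $E\in\g_1$. Then $Eu_\lambda$ is a sum of tensors $u$, each having an even factor in some position $k\le a$. The operator $x_1+p$ kills $v\otimes u'$ whenever position $1$ of $u'$ is even. So $(v\otimes u)\pi_a=(v\otimes u)(1,k)\pi_a(1,k)=0$, and $Ey_\lambda=0$. The case $a=0$ is the same, since $x_{\bar1}-q$ kills $v\otimes u'$ whenever position $\bar 1$ of $u'$ is odd.
\end{proof}

\begin{example}\label{counter}
Let $r=t=1$, $f=0$, $\mu=(\emptyset,(1))$ and $\nu=((1),\emptyset)$. Then
\[
y_\lambda=(v\otimes v_{m+1}\otimes\bar v_m)(x_1+p)(x_{\bar1}-q).
\]
We have $E_{m,m+1}(v_{m+1}\otimes\bar v_m)=v_m\otimes\bar v_m+u$, where $u=v_{m+1}\otimes\bar v_{m+1}$. The operator $x_1+p$ kills $v\otimes V_0\otimes W$, which contains both $v\otimes v_m\otimes\bar v_m$ and $\g_1(v\otimes u)$. In particular $(v\otimes u)(x_1+p)$ lies in $M^{\g_1}$, and it equals $\delta\sigma(u)$ by \eqref{top}. Now \eqref{act} gives
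\[
E_{m,m+1}\,y_\lambda=\delta\,\sigma(u)(x_{\bar1}-q)=\delta\,\sigma(c_0)\ne0 .
\]
So $y_\lambda$ is not a highest weight vector. The reason is that $x_1$ and $x_{\bar1}$ do not commute, so the constructions for $t=0$ and for $r=0$ cannot simply be composed.
\end{example}

Finally, we recover \cite[Proposition~6.9]{RS2}. Here, and only here, we take as given the level two walled Brauer algebra $\mathscr B=\mathscr B_{2,r,t}$, its action on $M$, and the construction of its cell modules \cite[\S6]{RS1}, \cite[\S3]{RS2}. The algebra is generated by $G$, $x_1$, $x_{\bar1}$ and $e_1$, where $e_1$ acts as $-\Omega_{1\bar1}$. The elements $x_1$ and $x_{\bar 1}$ commute modulo $e_1$, and
\begin{equation}\label{quad}
(x_1+p)(x_1-m+q)=0=(x_{\bar1}-q)(x_{\bar1}-p+n).
\end{equation}
Let $\mathfrak e^f$ be the product of the conjugates of $e_1$ on the pairs $(r-h,\overline{t-h})$, $0\le h<f$. It commutes with the subalgebra $\mathscr B'$ generated by the generators which do not involve these pairs, and
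\begin{equation}\label{ef}
\mathfrak e^f\mathscr B=\sum_{d,\kappa}\mathscr B'\mathfrak e^fdx^\kappa
\end{equation}
by \cite[Proposition~6.10]{RS1}. The cell module is $C(f,\alpha,\beta)=\bigoplus_{d,\kappa}C_0\,dx^\kappa$, where $C_0$ is $\mathfrak e^f\mathfrak y_\alpha\bar{\mathfrak y}_\beta\mathscr B'$ modulo higher cells, and each summand has dimension $|\Std(\lambda)|$. As a $\mathscr B'$-module, $C_0$ is the outer tensor product of the cell modules of the level two Hecke algebras generated by $\mathfrak y_\alpha$ and $\bar{\mathfrak y}_\beta$, with $e_1$ acting as zero.

\begin{proposition}
As right $\mathscr B$-modules, $V_{\bar\lambda}\cong C(f,\alpha,\beta)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{main}, $V_{\bar\lambda}=\bigoplus_{d,\kappa}Z\,dx^\kappa$ with $Z=c^{\otimes f}\otimes\sigma(H)$. Both $Z$ and $C_0$ lie in the image of $\mathfrak e^f$. So by \eqref{ef}, a $\mathscr B'$-isomorphism $C_0\to Z$ extends to the required isomorphism, and we may assume $f=0$. Then $e_1$ kills $Z$, because $Me_1\cong M^{r-1,t-1}_{pq}$ has no highest weight vector of weight $\bar\lambda$. Thus $Z$ and $C_0$ are modules for the tensor product of two degenerate affine Hecke algebras.

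Their generators $z_\lambda$ and $\mathfrak y_\alpha\bar{\mathfrak y}_\beta$ generate copies of the same irreducible $Y$-module $N$, labelled by $((\mu^{(2)})',\mu^{(1)},\nu^{(1)},(\nu^{(2)})')$. On both copies,
\[
x_1=m-q\ \ (a>0),\quad x_{a+1}=-p\ \ (a<r),\quad x_{\bar1}=p-n\ \ (b>0),\quad x_{\overline{b+1}}=q\ \ (b<t).
\]
In $C_0$ this follows from \eqref{quad} and the fact that $\pi_{a+1}$ and $\bar\pi_{b+1}$ belong to cells with a larger first component. In $Z$ it follows from \eqref{act}. Indeed, no index occurs on both a $v$ and a $\bar v$ in $u_\lambda$, so the terms joining a $V$-position to a $W$-position vanish. In the four cases the sum in \eqref{act} then acts as $m$, $L_{a+1}$, $-n$ and $L_{\overline{b+1}}$, respectively.

These elements and $Y$ generate the parabolic subalgebra attached to $Y$. So $Z$ and $C_0$ are both quotients of the module induced from $N$. All three modules have dimension $[G:Y]\dim N=|\Std(\lambda)|$, and hence they are isomorphic.
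\end{proof}

\end{document}
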